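\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{define}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Real}{Re}
\newcommand{\ue}{\underline{e}}

\title[Prescribed energy for the stochastic SQG equations]{Prescribed energy for the randomly forced surface quasi-geostrophic equations: a short proof by linearization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Walker and Yamazaki that the momentum surface quasi-geostrophic equations, with additive or linear multiplicative noise, have probabilistically strong solutions with prescribed energy. For either noise, the equation and the energy constraint together form one scalar quadratic equation in the Wiener algebra. We solve it by repeatedly adding a steady wave and a correction that is linear in the current error. The induction carries a single inequality, and it requires less regularity of the additive noise than the original proof.
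\end{abstract}

\maketitle

\section{Introduction}

\subsection{Physical Motivation}
The surface quasi-geostrophic (SQG) equations describe the temperature on the boundary of a rapidly rotating stratified fluid, and they share several structural features with the three-dimensional Euler equations \cite{CMT94}. A random force models the fluctuations that such a description leaves out, and one may hope that it restores uniqueness. For weak solutions it does not: even the energy can be assigned in advance as a function of time. This note shows that the reason can be found in one elementary computation with Fourier modes.

\subsection{Model Equations and Previous Works}
We write $\mathbb{T}^2\triangleq\mathbb{R}^2/2\pi\mathbb{Z}^2$, $\Lambda\triangleq(-\Delta)^{1/2}$, $(x_1,x_2)^\perp\triangleq(-x_2,x_1)$, and $\langle\cdot,\cdot\rangle$ for the pairing on $\mathbb{T}^2$. For a mean-zero, divergence-free field $v$ we put
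\[
N(v)\triangleq(\Lambda v\cdot\nabla)v-(\nabla v)^T\cdot\Lambda v=(\Lambda v)^\perp(\nabla^\perp\cdot v).
\]
The momentum SQG equations with additive and with linear multiplicative noise are
\begin{align}
dv+[N(v)+\nabla p+\Lambda^\gamma v]\,dt&=dB, \qquad\ \, \nabla\cdot v=0,\label{add}\\
dv+[N(v)+\nabla p+\Lambda^\gamma v]\,dt&=v\,dB, \qquad \nabla\cdot v=0.\label{mult}
\end{align}
In \eqref{add}, $B$ is a $GG^*$-Wiener process with values in the mean-zero, divergence-free fields. In \eqref{mult}, it is a real Wiener process. The energy is $\|v\|_{\dot H^{1/2}}^2\triangleq\int_{\mathbb{T}^2}|\Lambda^{1/2}v|^2dx$.

Throughout, $\psi$ denotes a smooth, mean-zero, divergence-free test field. For smooth $v$, integration by parts shows that $\langle N(v),\psi\rangle$ equals
\[
\mathcal{N}(v,\psi)\triangleq\sum_{i,j=1}^2\Big(\tfrac12\langle\partial_iv_j,[\Lambda,\psi_i]v_j\rangle-\langle\Lambda v_i,v_j\partial_i\psi_j\rangle\Big).
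\]
The commutator has Fourier kernel $(|\xi|-|\eta|)\hat\psi_i(\xi-\eta)$ and is therefore bounded on $H^{1/2}$. Hence $\mathcal{N}(\cdot,\psi)$ is continuous on $H^{1/2}$.

\begin{define}\label{def}
Let $\mathfrak{t}$ be a stopping time of the normal filtration of $B$. A \emph{probabilistically strong, analytically weak solution} on $[0,\mathfrak{t}]$ is a mean-zero, divergence-free $v\in C([0,\mathfrak{t}];H^{1/2})$ such that $v(\cdot\wedge\mathfrak{t})$ is adapted to this filtration and, for every $\psi$, almost surely (a.s.) for all $t\le\mathfrak{t}$,
\[
\langle v(t)-v(0),\psi\rangle+\int_0^t\big(\mathcal{N}(v,\psi)+\langle v,\Lambda^\gamma\psi\rangle\big)d\tau=
\begin{cases}\langle B(t),\psi\rangle&\text{for \eqref{add}},\\ \int_0^t\langle v,\psi\rangle\,dB&\text{for \eqref{mult}}.\end{cases}
\]
\end{define}

We first recall the deterministic results. Buckmaster, Shkoller, and Vicol \cite{BSV19} introduced the momentum formulation and constructed weak solutions with prescribed energy by convex integration. Cheng, Kwon, and Li \cite{CKL21} found a much shorter scheme for steady solutions, based on a scalar potential. Sharp H\"older regularity was reached in \cite{DGR24,IL24}, and a recent scheme with concentrated building blocks is in \cite{BJN26}.

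In the stochastic setting, Hofmanov\'a, Zhu, and Zhu proved non-uniqueness in law for the Navier--Stokes equations \cite{HZZ24} and then prescribed the energy \cite{HZZ23}; see \cite{B22} for multiplicative noise. The scheme of \cite{CKL21} was adapted to SQG with irregular additive forcing in \cite{HZZ22,HLZZ23,BLW24}, whose main results do not prescribe the energy. The scheme of \cite{BSV19} was adapted to \eqref{add} and \eqref{mult} by Yamazaki \cite{Y22,Y23}. Building on these two papers, Walker and Yamazaki \cite{WY24} prescribed the energy for both equations. We know of no other proof of their theorem.

\subsection{Main Results}
Given $L\ge1$, $\bar e\ge\ue\ge4$, and $\tilde e>0$, we consider deterministic energies
\begin{equation}\label{energies}
e\in C^1([0,L]),\qquad \ue\le e\le\bar e,\qquad |e'|\le\tilde e.
\end{equation}

\begin{theorem}\label{thm add}
Let $\gamma\in(0,\frac32)$, $\alpha\in(\frac13,\frac12)$, and $L=1$. Suppose that
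\begin{equation}\label{noise}
\Tr\big((-\Delta)^sGG^*\big)<\infty\quad\text{for some }s>\tfrac32.
\end{equation}
Then there are $\iota\in(0,\alpha-\frac13)$ and a stopping time $\mathfrak{t}$, with $0<\mathfrak{t}\le L$ a.s., such that the following holds for all $\ue,\bar e,\tilde e$. To every $e$ satisfying \eqref{energies} one can assign a probabilistically strong, analytically weak solution $v$ of \eqref{add} on $[0,\mathfrak{t}]$ with these properties.
\begin{enumerate}
\item The datum $v(0)$ is deterministic, and $v\in C([0,\mathfrak{t}];C^{\frac12+\iota}(\mathbb{T}^2))\cap C^\alpha([0,\mathfrak{t}];C(\mathbb{T}^2))$, with both norms bounded a.s.\ by a deterministic constant.
\item $\|v(t)\|_{\dot H^{1/2}}^2=e(t)$ for all $t\in[0,\mathfrak{t}]$.
\item If two energies with the same bounds $\ue,\bar e,\tilde e$ agree on $[0,t]$, then their solutions agree on $[0,t\wedge\mathfrak{t}]$.
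\end{enumerate}
In particular, uniqueness in law fails for \eqref{add}.
\end{theorem}

\begin{theorem}\label{thm mult}
Let $\gamma\in(0,\frac32)$, $\alpha\in(\frac13,\frac12)$, $T>0$, and $\kappa\in(0,1)$. Then there are $\iota\in(0,\alpha-\frac13)$, $L>1$, and a stopping time $\mathfrak{t}$, with $0<\mathfrak{t}\le L$ a.s.\ and $\mathbf{P}(\mathfrak{t}\ge T)>\kappa$, such that all conclusions of Theorem \ref{thm add} hold with \eqref{mult} in place of \eqref{add}.
\end{theorem}

\begin{remark}
These statements contain Theorems 1.1 and 1.3 of \cite{WY24}, which assume \eqref{noise} with some $s>\frac74$ and give the time exponent $\frac13+\iota<\alpha$. Neither $\iota$ nor $\mathfrak{t}$ depends on the energy or on its bounds. In their Theorems 1.2 and 1.4, Walker and Yamazaki draw two consequences by general gluing and selection arguments: non-uniqueness in law on $[0,\infty)$, and non-uniqueness of Markov selections. We do not revisit that deduction. No result of \cite{WY24}, or of any other paper on convex integration, is used below.
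\end{remark}

\begin{remark}
The proof rests on three observations.
\begin{enumerate}
\item For the scalar potential $f$ of $v$, the nonlinearity is $\nabla^\perp Q(f,f)$ with $Q$ bilinear. The mean of $Q$ is at our disposal, and we let it be the energy. Prescribing the energy then costs no additional estimate.
\item Let $W$ be a steady wave of frequency $\lambda$ with $Q(W,W)=1$. On frequencies well below $\lambda$, the linearization $2Q(W,\cdot)$ has an approximate right inverse $\mathcal{T}$, bounded uniformly in $\lambda$. Adding $aW+a^{-1}\mathcal{T}R$ thus cancels an error $R$ up to $O(R^2/a^2)$, as in Newton's method, and it raises the energy by $a^2$.
\item This perturbation is linear in $R$, so all iterates are trigonometric polynomials. In the Wiener algebra, every spatial estimate for them is a pointwise bound on a symbol.
\end{enumerate}
Consequently, the flow maps, time cutoffs, geometric lemma, commutator estimates, and separate energy estimates of \cite{WY24} are not needed, and one iteration serves both noises. We also avoid the square-root amplitudes of \cite{CKL21}, together with their frequency truncation and the kernel estimates for the expansion of $\Lambda$. The price is a very small $\iota$.
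\end{remark}

\begin{remark}
Several ingredients are borrowed. The scalar potential, the scalar error, and the two wave directions come from \cite{CKL21}, the closest earlier work; the angular factor in Lemma \ref{lem inverse} is the one in their algebraic lemma. The bound \eqref{null} is a Fourier form of the usual commutator estimate \cite{M08}. Cancelling an error mode by mode with pairs of high frequencies appears, for other equations and rougher solutions, in Christ \cite{C05} and Lemari\'e-Rieusset \cite{L24}. Filling the energy gap gradually goes back to De Lellis and Sz\'ekelyhidi \cite{DS13}. Stopping the noise and averaging only over the past follow \cite{HZZ24}, adding the noise scale by scale follows \cite{HZZ22}, and the exponential change of unknown for \eqref{mult} is classical. The Newton steps of \cite{DGR24,IL24} are different from ours: they prepare the error for an oscillatory step, whereas ours replaces that step.
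\end{remark}

Section \ref{sec prelim} contains the two lemmas on $Q$, Section \ref{sec det} the iteration, and Section \ref{sec proof} the proofs of the theorems.

\section{Preliminaries}\label{sec prelim}

We write $X\lesssim Y$ if $X\le CY$ with an \emph{absolute} constant $C$.

\subsection{Function Spaces}
Let $\chi_m(x)\triangleq e^{im\cdot x}$ and $f=\sum_{m\in\mathbb{Z}^2}\hat f(m)\chi_m$. The Wiener spaces $A^r$ have the norms
\[
|f|_0\triangleq\sum_m|\hat f(m)|,\qquad |f|_r\triangleq\sum_{m\ne0}|m|^r|\hat f(m)|\quad(r\neq0),
\]
where for $r\ne0$ the elements of $A^r$ have mean zero. We have $A^0\subset C$, $A^r\subset C^r$ for $0<r<1$, and $A^{1/2}\subset H^{1/2}$. By Cauchy--Schwarz, mean-zero functions in $H^s$ lie in $A^r$ when $s>r+1$. The operator $\mathcal{R}^\perp\triangleq\nabla^\perp\Lambda^{-1}$ maps mean-zero scalars bijectively to mean-zero, divergence-free fields and preserves all these norms. A function has \emph{degree} at most $n$ if $\hat f(m)=0$ for $|m|>n$.

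Fix $\beta\in(0,1)$. For $f:\mathbb{R}\to A^r$ and $\lambda\ge1$, define
\[
[f]_r\triangleq\sup_{t\ne t'}\frac{|f(t)-f(t')|_r}{|t-t'|^\beta},\qquad
\|f\|_{r,\lambda}\triangleq\sup_t|f(t)|_r+\lambda^{-\beta}[f]_r.
\]
This norm is non-increasing in $\lambda$. Every bound for a time-independent linear or bilinear map in the norms $|\cdot|_r$ holds, with the same constant, in the norms $\|\cdot\|_{r,\lambda}$. In particular, $\|af\|_{r,\lambda}\le\|a\|_{0,\lambda}\|f\|_{r,\lambda}$ if $a$ depends only on $t$.

\subsection{The Nonlinearity and the Energy}
For $\xi,\eta\in\mathbb{Z}^2\setminus\{0\}$, let
\[
\mu(\xi,\eta)\triangleq\frac{(\xi^\perp\cdot\eta)(|\xi|-|\eta|)}{2|\xi+\eta|^2}\quad\text{if }\xi+\eta\ne0,\qquad \mu(\xi,-\xi)\triangleq|\xi|.
\]
For mean-zero $f$ and $g$, let
\[
Q(f,g)\triangleq\sum_{\xi,\eta}\mu(\xi,\eta)\hat f(\xi)\hat g(\eta)\chi_{\xi+\eta}.
\]
The symbol is real, even, and symmetric, so $Q$ is symmetric and commutes with complex conjugation. Since $\xi^\perp\cdot\eta=\xi^\perp\cdot(\xi+\eta)=(\xi+\eta)^\perp\cdot\eta$,
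\begin{equation}\label{null}
|\mu(\xi,\eta)|\le\min(|\xi|,|\eta|)\,\frac{\big||\xi|-|\eta|\big|}{2|\xi+\eta|}\qquad(\xi+\eta\ne0).
\end{equation}

\begin{lemma}\label{lem Q}
For $0\le r\le1$,
\begin{equation}\label{bilinear}
|Q(f,g)|_0\le|f|_r|g|_{1-r}.
\end{equation}
If $f\in A^{1/2}$ is real and $v=\mathcal{R}^\perp f$, then
\begin{equation}\label{identities}
\mathcal{N}(v,\psi)=\langle\nabla^\perp Q(f,f),\psi\rangle,\qquad \|v\|_{\dot H^{1/2}}^2=\int_{\mathbb{T}^2}Q(f,f)\,dx.
\end{equation}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem Q}]
By \eqref{null} and the triangle inequality, $|\mu(\xi,\eta)|\le\min(|\xi|,|\eta|)\le|\xi|^r|\eta|^{1-r}$. This also holds for $\xi+\eta=0$, and it gives \eqref{bilinear}. The second identity in \eqref{identities} is Parseval's.

Both sides of the first identity are continuous on $A^{1/2}$, so we may assume that $f$ is a trigonometric polynomial. Then $(\Lambda v)^\perp=-\nabla f$ and $\nabla^\perp\cdot v=-\Lambda f$, so that $N(v)=\Lambda f\,\nabla f$. Its mean-zero, divergence-free part is $\nabla^\perp\Delta^{-1}(\nabla^\perp\Lambda f\cdot\nabla f)$. The quadratic form $\Delta^{-1}(\nabla^\perp\Lambda f\cdot\nabla f)$ has the symbol $|\xi|(\xi^\perp\cdot\eta)/|\xi+\eta|^2$ for $\xi+\eta\ne0$, and the symmetrization of this symbol is $\mu$.
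\end{proof}

\subsection{Linearization at a Steady Wave}
For $\lambda\in5\mathbb{N}$, define
\[
\Gamma\triangleq\big\{\pm\lambda(1,0),\ \pm\lambda(\tfrac35,\tfrac45)\big\}\subset\mathbb{Z}^2,\qquad W_\lambda\triangleq\frac1{2\sqrt\lambda}\sum_{k\in\Gamma}\chi_k.
\]
All $k\in\Gamma$ have length $\lambda$, so only opposite frequencies contribute to $Q(W_\lambda,W_\lambda)$. Thus
\begin{equation}\label{W}
Q(W_\lambda,W_\lambda)=1,\qquad |W_\lambda|_{1/2}=2.
\end{equation}

\begin{lemma}\label{lem inverse}
There is a linear map $\mathcal{T}_\lambda$ on the real functions of degree at most $\lambda/5$ with the following properties. If $R$ has degree at most $n\le\lambda/5$, then $\mathcal{T}_\lambda R$ is real, its frequencies lie in $\{\frac45\lambda\le|m|\le\frac65\lambda\}$, and
\begin{equation}\label{inverse}
|\mathcal{T}_\lambda R|_{1/2}\le22\,|R|_0,\qquad |R-2Q(W_\lambda,\mathcal{T}_\lambda R)|_0\le\frac{60\,n}{\lambda}\,|R|_0.
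\end{equation}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem inverse}]
We claim that for each $|m|\le\lambda/5$ there is $k_m\in\Gamma$ with
\begin{equation}\label{lower}
|\mu_m|\ge\lambda/20,\qquad\text{where }\mu_m\triangleq\mu(-k_m,k_m+m).
\end{equation}
For $m=0$, any $k_0\in\Gamma$ gives $\mu_0=\lambda$. For $m\ne0$ and $k\in\Gamma$, let $\phi$ be the angle from $k$ to $m$. Then
\[
\mu(-k,k+m)=\frac{k^\perp\cdot m}{2|m|^2}\cdot\frac{2k\cdot m+|m|^2}{|k+m|+\lambda}=\frac{\lambda^2\sin2\phi+k^\perp\cdot m}{2(|k+m|+\lambda)}.
\]
The angles $\phi_1,\phi_2$ that belong to $k=\lambda(1,0)$ and $k=\lambda(\frac35,\frac45)$ satisfy
\[
\tfrac{24}{25}=|\sin(2\phi_1-2\phi_2)|\le|\sin2\phi_1|+|\sin2\phi_2|.
\]
For one of these two vectors, the numerator therefore has modulus at least $(\frac{12}{25}-\frac15)\lambda^2$. The denominator is at most $\frac{22}{5}\lambda$, and \eqref{lower} follows.

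Now set
\[
h_m\triangleq\frac{\sqrt\lambda}{\mu_m}\chi_{k_m+m},\qquad \mathcal{T}_\lambda R\triangleq\Real\sum_m\hat R(m)h_m.
\]
The frequencies are as stated, and $|h_m|_{1/2}\le20\sqrt{6/5}\le22$. Moreover,
\[
2Q(W_\lambda,h_m)=\chi_m+\sum_{k\in\Gamma\setminus\{-k_m\}}\frac{\mu(k,k_m+m)}{\mu_m}\chi_{k+k_m+m}.
\]
In each of the three terms of the sum, $|k+k_m|\ge2\lambda/\sqrt5$ and hence $|k+k_m+m|\ge\lambda/2$. Since also $\big||k|-|k_m+m|\big|\le|m|$, \eqref{null} gives $|\mu(k,k_m+m)|\le|m|$. Thus $|2Q(W_\lambda,h_m)-\chi_m|_0\le60|m|/\lambda$. Multiply by $\hat R(m)$, sum over $m$, and take real parts to obtain \eqref{inverse}.
\end{proof}

\section{A Deterministic Scalar Equation}\label{sec det}

\subsection{Setup}
We fix $\gamma\in(0,\frac32)$ and $0<\beta\le\min(\frac13,\frac32-\gamma)$. All functions in this section are real. The data are $\nu,c:\mathbb{R}\to(0,\infty)$ and $\zeta:\mathbb{R}\to A^{1/2+\beta}$, and we write $Dg\triangleq c^{-1}\partial_t(cg)$. In Section \ref{sec proof}, $\nu$ will encode the energy, $\zeta$ the additive noise, and $c$ the multiplicative noise.

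\begin{proposition}\label{prop det}
There are an absolute constant $\varepsilon\in(0,\frac14]$ and $\iota=\iota(\beta)\in(0,\beta)$ such that the following holds for every $M\ge1$. To all data with
\begin{gather}
\max\big(\|\nu\|_{0,1},\ \|c\|_{0,1},\ \|1/c\|_{0,1},\ \|\zeta\|_{1/2+\beta,1}\big)\le M,\label{size}\\
\sup_t\big(|\zeta|_{1/2}^2+\nu|\zeta|_{1/2}\big)\le\varepsilon/2,\label{small}
\end{gather}
one can assign a function $g$ with these properties.
\begin{enumerate}
\item[(a)] $g\in C_b(\mathbb{R};A^{1/2+\iota})$, $cg\in C_b^{1/2}(\mathbb{R};A^0)$, and $c\Lambda^{-1}g\in C_b^1(\mathbb{R};A^0)$, with norms bounded in terms of $\beta$ and $M$.
\item[(b)] The function $f\triangleq\zeta+g$ satisfies
\begin{equation}\label{scalar}
Q(f,f)+\nu\Lambda^{\gamma-1}f+\nu\Lambda^{-1}Dg=1.
\end{equation}
\item[(c)] $g(t)$ depends only on the data on $(-\infty,t]$. If the data are adapted to a filtration, then so is $g$.
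\end{enumerate}
\end{proposition}

\subsection{Choice of Parameters}
For now, $\varepsilon\in(0,\frac14]$ is arbitrary. We put
\[
K\triangleq\lceil\varepsilon^{-2/\beta}\rceil,\qquad \lambda_q\triangleq5\lceil(M/\varepsilon)^{2/\beta}\rceil K^q,\qquad a_q\triangleq\sqrt3\cdot2^{-q}.
\]
Then $K\ge K^\beta\ge16$, $a_q^2=4^{1-q}-4^{-q}$, and
\begin{equation}\label{param}
K^{-\beta}\le\varepsilon^2,\qquad M^2\lambda_q^{-\beta}\le\varepsilon^24^{-q}\qquad(q\ge0).
\end{equation}

\subsection{Construction and Inductive Hypothesis}
Let $\zeta_q$ be the part of $\zeta$ with frequencies $|m|\le\lambda_q$. Abbreviate $W_q\triangleq W_{\lambda_q}$ and $\mathcal{T}_q\triangleq\mathcal{T}_{\lambda_q}$. Starting from $g_0\triangleq0$, define the approximate solution and its error by
\begin{equation}\label{error}
f_q\triangleq\zeta_q+g_q,\qquad R_q\triangleq1-4^{-q}-Q(f_q,f_q)-\nu\Lambda^{\gamma-1}f_q-\nu\Lambda^{-1}Dg_q,
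\end{equation}
where $g_q\triangleq g_{q-1}+w_q$ for $q\ge1$, and
\begin{equation}\label{pert}
\tilde w_q\triangleq a_qW_q+a_q^{-1}\mathcal{T}_qR_{q-1},\qquad w_q(t)\triangleq\frac{\lambda_q}{c(t)}\int_{t-1/\lambda_q}^tc(\tau)\tilde w_q(\tau)\,d\tau.
\end{equation}
Inductively, the frequencies of $w_q$ lie in $\{\frac45\lambda_q\le|m|\le\frac65\lambda_q\}$. Hence $R_q$ has degree at most $3\lambda_q\le\lambda_{q+1}/5$, and $\mathcal{T}_{q+1}R_q$ is defined. The only inductive hypothesis is
\begin{equation}\label{hyp}
\|R_q\|_{0,\lambda_q}\le\varepsilon4^{-q}.
\end{equation}

\subsection{Base Step $q=0$}
Here $R_0=-Q(\zeta_0,\zeta_0)-\nu\Lambda^{\gamma-1}\zeta_0$. Since $\gamma-1\le\frac12$, \eqref{bilinear} and \eqref{small} give $\sup_t|R_0|_0\le\varepsilon/2$. By \eqref{bilinear}, \eqref{size}, and \eqref{param},
\[
\lambda_0^{-\beta}[R_0]_0\le2M^2\lambda_0^{-\beta}\le2\varepsilon^2\le\varepsilon/2.
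\]
Thus \eqref{hyp} holds for $q=0$.

\subsection{Main Iteration}
Let $q\ge1$, and suppose that \eqref{hyp} holds at the levels $0,\dots,q-1$. In this subsection, $\|\cdot\|_r\triangleq\|\cdot\|_{r,\lambda_q}$.

\begin{proposition}\label{prop pert}
We have $\|\tilde w_q\|_{1/2}\lesssim2^{-q}$ and $\|w_q-\tilde w_q\|_{1/2}\lesssim\varepsilon^22^{-q}$. Moreover,
\begin{equation}\label{w}
\|w_q\|_r+\lambda_q^{-1}\|Dw_q\|_r\lesssim2^{-q}\lambda_q^{r-1/2}\qquad(-1\le r\le1).
\end{equation}
\end{proposition}

\begin{proof}[Proof of Proposition \ref{prop pert}]
By \eqref{W}, \eqref{inverse}, and \eqref{hyp}, we have $\|\tilde w_q\|_{1/2,\lambda_{q-1}}\lesssim2^{-q}$. This gives the first claim. It also gives
\[
\lambda_q^{-\beta}[\tilde w_q]_{1/2}\lesssim K^{-\beta}2^{-q}\le\varepsilon^22^{-q}.
\]
For $0\le h\le1/\lambda_q$, write $F^h\triangleq F(\cdot-h)$ and $S_hF\triangleq c^{-1}(cF)^h$. Directly from the definition of the norm, $\|F^h-F\|_r\le3\lambda_q^{-\beta}[F]_r$. We apply this to $\tilde w_q$ and to $c$ in the identity
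\[
S_h\tilde w_q-\tilde w_q=(\tilde w_q^h-\tilde w_q)+c^{-1}(c^h-c)\,\tilde w_q^h,
\]
and obtain from \eqref{size} and \eqref{param} that
\[
\|S_h\tilde w_q-\tilde w_q\|_{1/2}\lesssim\varepsilon^22^{-q}+M^2\lambda_q^{-\beta}2^{-q}\lesssim\varepsilon^22^{-q}.
\]
Now \eqref{pert} shows that
\begin{equation}\label{Dw}
w_q-\tilde w_q=\lambda_q\int_0^{1/\lambda_q}(S_h\tilde w_q-\tilde w_q)\,dh,\qquad Dw_q=\lambda_q\big(\tilde w_q-S_{1/\lambda_q}\tilde w_q\big).
\end{equation}
The second claim follows, and so does \eqref{w} for $r=\frac12$. The other values of $r$ follow because all frequencies are comparable to $\lambda_q$.
\end{proof}

\begin{proposition}\label{prop error}
There is an absolute constant $C_0$ such that $\|R_q\|_0\le C_0\varepsilon^24^{-q}$.
\end{proposition}

\begin{proof}[Proof of Proposition \ref{prop error}]
Let $d_q\triangleq\zeta_q-\zeta_{q-1}$, so that $f_q=f_{q-1}+d_q+w_q$. By \eqref{W},
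\[
Q(\tilde w_q,\tilde w_q)=a_q^2+2Q(W_q,\mathcal{T}_qR_{q-1})+a_q^{-2}Q(\mathcal{T}_qR_{q-1},\mathcal{T}_qR_{q-1}).
\]
Subtracting \eqref{error} at the levels $q$ and $q-1$ therefore gives $R_q=E_1+\dots+E_6$, where
\begin{align*}
E_1&\triangleq R_{q-1}-2Q(W_q,\mathcal{T}_qR_{q-1})&&\text{(oscillation error)},\\
E_2&\triangleq-a_q^{-2}Q(\mathcal{T}_qR_{q-1},\mathcal{T}_qR_{q-1})&&\text{(quadratic remainder)},\\
E_3&\triangleq Q(\tilde w_q-w_q,\tilde w_q+w_q)&&\text{(averaging error)},\\
E_4&\triangleq-2Q(g_{q-1},w_q)&&\text{(Nash error)},\\
E_5&\triangleq-2Q(\zeta_q,w_q)-Q(d_q,\zeta_q+\zeta_{q-1}+2g_{q-1})&&\text{(noise error)},\\
E_6&\triangleq-\nu\Lambda^{\gamma-1}(d_q+w_q)-\nu\Lambda^{-1}Dw_q&&\text{(linear error)}.
\end{align*}
For the first three terms we use \eqref{inverse}, \eqref{hyp}, Proposition \ref{prop pert}, and \eqref{bilinear} with $r=\frac12$:
\[
\|E_1\|_0\lesssim K^{-1}\varepsilon4^{-q},\qquad \|E_2\|_0\lesssim4^q(\varepsilon4^{-q})^2,\qquad \|E_3\|_0\lesssim\varepsilon^24^{-q}.
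\]
Next, \eqref{w} at the earlier levels and $K\ge16$ give
\[
\|g_{q-1}\|_{1/2}\lesssim1,\qquad \|g_{q-1}\|_1\lesssim\sum_{j<q}2^{-j}\lambda_j^{1/2}\lesssim2^{-q}\lambda_{q-1}^{1/2}.
\]
Hence
\[
\|E_4\|_0\le2\|g_{q-1}\|_1\|w_q\|_0\lesssim K^{-1/2}4^{-q}.
\]
Finally, $\|d_q\|_{1/2}\le M\lambda_{q-1}^{-\beta}$ by \eqref{size}, and $\gamma-1\le\frac12-\beta$. We use \eqref{bilinear} with $r=\frac12+\beta$ and $r=\frac12$ for the two terms of $E_5$, and then \eqref{w}, to find
\[
\|E_5\|_0+\|E_6\|_0\lesssim M\big(\|w_q\|_{1/2-\beta}+\|d_q\|_{1/2}+\|Dw_q\|_{-1}\big)\lesssim M^2\lambda_{q-1}^{-\beta}.
\]
By \eqref{param}, each of these bounds is $\lesssim\varepsilon^24^{-q}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop det}]
Fix $\varepsilon\triangleq\min(\frac14,1/C_0)$. By Proposition \ref{prop error} and induction, \eqref{hyp} and \eqref{w} hold at every level. Define $\iota\in(0,\beta)$ by $K^\iota=\frac32$, and let $g\triangleq\sum_{q\ge1}w_q$. From \eqref{w} and $\partial_t(cw_q)=cDw_q$ we obtain
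\begin{gather*}
|w_q(t)|_{1/2+\iota}\lesssim\lambda_0^\iota(3/4)^q,\qquad |\partial_t(c\Lambda^{-1}w_q)(t)|_0\lesssim M2^{-q},\\
|(cw_q)(t)-(cw_q)(t')|_0\lesssim M2^{-q}\min\big(\lambda_q^{-1/2},\lambda_q^{1/2}|t-t'|\big)\le M2^{-q}|t-t'|^{1/2}.
\end{gather*}
Summing over $q$ proves (a). Uniformly in $t$, we have $f_q\to f$ in $A^{1/2}$, $\Lambda^{-1}Dg_q\to\Lambda^{-1}Dg$ in $A^0$, and $R_q\to0$ in $A^0$. Thus \eqref{bilinear} lets us pass to the limit in \eqref{error}, which proves (b).

The parameters and the operators $\mathcal{T}_q$ depend only on $\beta$ and $M$. By \eqref{error}, \eqref{pert}, and \eqref{Dw}, the Fourier coefficients of $w_q$ are obtained from those of the data by finitely many algebraic operations, backward time shifts, and integrals over past times. Each of these operations preserves both properties in (c), and so does the limit $q\to\infty$.
\end{proof}

\section{Proofs of Theorems \ref{thm add} and \ref{thm mult}}\label{sec proof}

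\subsection{Common Setup}\label{sec common}
Fix $0<\beta\le\min(\frac13,\frac32-\gamma)$; in the additive case, require also $\beta<s-\frac32$. Take $\iota$ from Proposition \ref{prop det}, and decrease it so that $\iota<\alpha-\frac13$. In each case we shall choose a stopping time $\mathfrak{t}\le L$ and continuous adapted processes
\[
b:\mathbb{R}\to A^{1/2+\beta},\qquad \Upsilon:\mathbb{R}\to(0,\infty).
\]
They will equal $0$ and $1$ respectively for $t\le0$, and the $C_b^\alpha$-norms of $b$, $\Upsilon$, and $\Upsilon^{-1}$ will be bounded by a deterministic constant. Extend $e$ continuously by constants outside $[0,L]$, and set
\[
\nu\triangleq\frac{2\pi}{\sqrt e},\qquad c\triangleq\frac1{\nu\Upsilon},\qquad \zeta\triangleq\nu b.
\]
Since $\beta<\alpha$, \eqref{size} holds with a deterministic $M$ that depends on $e$ only through $\ue,\bar e,\tilde e$. We shall verify \eqref{small} in each case. Granting it, we apply Proposition \ref{prop det} path by path and define
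\begin{equation}\label{v}
v\triangleq\nu^{-1}\mathcal{R}^\perp(\zeta+g)=\mathcal{R}^\perp b+\Upsilon\,\mathcal{R}^\perp(cg).
\end{equation}

By (c), $v$ is adapted and has property (3) of Theorem \ref{thm add}. Also $v(0)$ is deterministic, because the data are deterministic on $(-\infty,0]$. The spatial regularity in (1) follows from (a) and the first expression in \eqref{v}; the temporal regularity follows from (a) and the second.

Integrating \eqref{scalar} over $\mathbb{T}^2$ gives $\int Q(f,f)\,dx=(2\pi)^2$. By \eqref{identities}, $\|v\|_{\dot H^{1/2}}^2=(2\pi)^2\nu^{-2}=e$, which is (2).

Finally, by (a), the adapted process
\[
Y\triangleq\langle\mathcal{R}^\perp(cg),\psi\rangle=\Upsilon^{-1}\langle v-\mathcal{R}^\perp b,\psi\rangle
\]
is $C^1$ in time. We apply $\nu^{-2}\nabla^\perp$ to \eqref{scalar} and test against $\psi$. Using \eqref{identities} and $(\nu c)^{-1}=\Upsilon$, we find
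\begin{equation}\label{pathwise}
\Upsilon Y'+\mathcal{N}(v,\psi)+\langle v,\Lambda^\gamma\psi\rangle=0.
\end{equation}

\subsection{Additive Case}
\begin{proof}[Proof of Theorem \ref{thm add}]
By \eqref{noise}, $B$ is a Wiener process in $H^s$, and its values have mean zero. By Kolmogorov's criterion, it is a.s.\ locally H\"older continuous in $A^{1/2+\beta}$ with every exponent below $\frac12$. Its $\alpha$-H\"older seminorm $X_t$ on $[0,t]$ in that space is therefore continuous and adapted, with $X_0=0$. Define
\[
\mathfrak{t}\triangleq1\wedge\inf\{t\ge0:X_t\ge\varepsilon/40\},\qquad \Upsilon\triangleq1,\qquad \mathcal{R}^\perp b(t)\triangleq B(t\wedge\mathfrak{t})\quad(t\ge0).
\]
Then $\mathfrak{t}>0$ a.s., and the requirements of Section \ref{sec common} hold. Since $|b|_{1/2}\le\varepsilon/40$ and $\nu\le\pi$,
\[
|\zeta|_{1/2}^2+\nu|\zeta|_{1/2}=\nu^2\big(|b|_{1/2}^2+|b|_{1/2}\big)\le2\pi^2\varepsilon/40\le\varepsilon/2,
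\]
which is \eqref{small}. On $[0,\mathfrak{t}]$ we have $Y=\langle v-B,\psi\rangle$. Integrating \eqref{pathwise} in time gives the identity for \eqref{add} in Definition \ref{def}.

For non-uniqueness, take $e_j(t)\triangleq6+\sin(jt)$ for $j=1,2$, with common bounds in \eqref{energies}. By (1) and (3), the solutions $v_1$ and $v_2$ have the same deterministic initial datum. By (2), the right derivative of $\|v_j(t\wedge\mathfrak{t})\|_{\dot H^{1/2}}^2$ at $t=0$ equals $j$ a.s. Their laws are therefore mutually singular.
\end{proof}

\subsection{Linear Multiplicative Case}
\begin{proof}[Proof of Theorem \ref{thm mult}]
Let $X_t$ be the $\alpha$-H\"older seminorm of the real process $B$ on $[0,t]$. It is again continuous and adapted, with $X_0=0$. Choose $L>\max(1,T)$ with $\mathbf{P}(X_T<L)>\kappa$, and define
\[
\mathfrak{t}\triangleq L\wedge\inf\{t\ge0:X_t\ge L\},\qquad b\triangleq0,\qquad \Upsilon(t)\triangleq\exp\big(B(t\wedge\mathfrak{t})-\tfrac12(t\wedge\mathfrak{t})\big)\quad(t\ge0).
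\]
Then $\mathfrak{t}>0$ a.s.\ and $\mathbf{P}(\mathfrak{t}\ge T)>\kappa$. The $C_b^\alpha$-norms of $\Upsilon^{\pm1}$ are bounded in terms of $L$, and \eqref{small} is trivial because $\zeta=0$. On $[0,\mathfrak{t}]$ we have $d\Upsilon=\Upsilon\,dB$ and $\langle v,\psi\rangle=\Upsilon Y$, where $Y$ is $C^1$. It\^o's product rule and \eqref{pathwise} give
\[
d\langle v,\psi\rangle=\Upsilon Y'\,dt+\Upsilon Y\,dB=-\big(\mathcal{N}(v,\psi)+\langle v,\Lambda^\gamma\psi\rangle\big)dt+\langle v,\psi\rangle\,dB.
\]
Thus $v$ solves \eqref{mult}. Non-uniqueness in law follows from the same two energies as in the additive case.
\end{proof}

\end{document}
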